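\documentclass{amsart}

\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}

\title[Skew Grothendieck polynomials with local weights]{Free-fermions and skew Grothendieck polynomials with arbitrary local weights}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\def\CC{\mathbb{C}}
\def\ZZ{\mathbb{Z}}
\def\slsl{/\!\!/}
\def\ket#1{\vert #1 \rangle}
\def\bra#1{\langle #1 \vert}
\def\bbra#1{\langle\!\langle #1 \vert}
\def\wt{\operatorname{wt}}

\begin{document}

\begin{abstract}
Iwao expressed the skew stable Grothendieck polynomials and their duals as free-fermionic expectation values, and hence as Jacobi--Trudi determinants.
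We determine how far this extends when the weight of an entry of a set-valued reverse plane partition may depend freely on its box, on its value, and on whether that value also occurs to the left and below.
The presentation and the determinant exist whenever the weights solve a form of the discrete Darboux system.
Conversely, under a nondegeneracy condition on one-row shapes, a Jacobi--Trudi formula with arbitrary entries forces this system, already for two rows and three letters.
One explicit solution, with six sequences of parameters, contains the refined canonical Grothendieck polynomials, their duals, and the hybrid Grothendieck polynomials.

\smallskip
\noindent \textbf{MSC Classes.} 05E05, 05A15, 39A36
\end{abstract}
\maketitle

\section{Introduction}

The skew stable Grothendieck polynomial $G_{\lambda/\mu}$ and its dual $g_{\lambda/\mu}$ are two $K$-theoretic deformations of the skew Schur function.
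The first is a sum over set-valued tableaux~\cite{Buch}, and the second is a sum over reverse plane partitions~\cite{LP}.
In \cite{Iwao}, Iwao wrote both of them, and Buch's variant $G_{\lambda\slsl\mu}$, as expectation values of free fermions, and deduced determinantal formulas from Wick's theorem.
These results have since been extended to several families with more parameters.
We ask which weights can be put on the tableaux without losing such formulas.

A \textit{box} is a point $b=(i,j)\in\ZZ^2$ in matrix coordinates, and a \textit{letter} is an integer.
A \textit{filling} of a skew diagram assigns to each box $b$ a finite nonempty set $T(b)$ of letters, so that $\max T(b)\leq \min T(b')$ whenever $b'$ is immediately to the right of or below $b$.
These are the set-valued reverse plane partitions of \cite{GKL}.
Choose elements $\beta_b$ and $x_{b,m},v_{b,m},u_{b,m},z_{b,m}$ of a field $K$ for every box $b$ and every letter $m$, and put
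\begin{equation}\label{eq:weight}
\wt(T)=\prod_b\beta_b^{|T(b)|-1}\prod_{m\in T(b)}\omega_T(b,m).
\end{equation}
Here $\omega_T(b,m)$ depends on which of the left neighbor and the lower neighbor of $b$ contain $m$:
\[
\begin{array}{c|cccc}
\text{neighbors containing $m$}&\text{neither}&\text{left only}&\text{lower only}&\text{both}\\ \hline
\omega_T(b,m)&x_{b,m}&v_{b,m}&u_{b,m}&z_{b,m}
\end{array}
\]
Let $Z_{\lambda/\mu}$ be the sum of $\wt(T)$ over the fillings of $\lambda/\mu$ with letters in a given finite interval.
For example, if $x_{b,m}=v_{b,m}=x_m$, then $(\beta_b,u,z)=(\beta,0,0)$ gives $G_{\lambda/\mu}$, and $(\beta_b,u,z)=(0,-\beta,-\beta)$ gives $g_{\lambda/\mu}$.

For general weights, $Z_{\lambda/\mu}$ is neither symmetric nor determinantal.
We call the weights \textit{integrable} if they solve the system \eqref{eq:system} below, which relates the four boxes of each $2\times2$ square.
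Apart from degenerate cases, it consists of four multiplicative relations and the equation
\[
x\oplus z=u\oplus v,\qquad\text{where}\quad x\oplus z=x+z+\beta_bxz
\]
(Proposition \ref{prop:binomial}).
We prove the following:
\begin{itemize}
\item for all integrable weights, $Z_{\lambda/\mu}$ and $Z_{\lambda\slsl\mu}$ have a free-fermionic presentation and a determinantal formula (Theorem \ref{thm:presentation}, Corollary \ref{cor:det});
\item among nondegenerate weights, the integrable ones are the only weights with a Jacobi--Trudi formula, whatever its entries may be (Theorem \ref{thm:main});
\item there is an integrable family with six sequences of parameters, whose determinant has explicit entries and specializes to Iwao's determinants for $G_{\lambda/\mu}$ and $g_{\lambda/\mu}$ (Theorem \ref{thm:six});
\item the general integrable weight is much less rigid: it depends on arbitrary functions of two variables (Proposition \ref{prop:general}).
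\end{itemize}

\subsection{Relation to previous research}

Hwang--Jang--Kim--Song--Song~\cite{HJKSS1,HJKSS2} introduced the refined canonical Grothendieck polynomials and their duals, which have one parameter for each row and one for each column.
They proved tableau formulas and flagged Jacobi--Trudi formulas.
Iwao--Motegi--Scrimshaw~\cite{IMS} extended the presentation of \cite{Iwao} to these two families.
This is the closest earlier work, and both families are specializations of Theorem \ref{thm:six}.
So are the hybrid polynomials of Guo--Kang--Liu~\cite{GKL}.
Adilzhan--Yeliussizov~\cite{AY} recently proved ribbon determinants for a common generalization of the two refined canonical families, defined by triples of semistandard tableaux.
Flags and ribbon decompositions are not treated here.

All of these works start from particular weights.
We are not aware of an earlier determinantal formula for \eqref{eq:weight} in the present generality, or of a published converse.

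Our linear equations say that certain fermions form a quadrilateral lattice in the sense of Doliwa--Santini~\cite{DS}.
The compatibility condition of such a lattice is the discrete Darboux system~\cite{BK,DS}, and \eqref{eq:system} is this condition in a particular gauge.
Discrete integrable systems have appeared near this subject before.
Iwao--Nagai~\cite{IN} related $g_\lambda$ to the discrete Toda equation.
Kamioka~\cite{Kam} obtained product formulas for reverse plane partitions from solutions of the discrete two-dimensional Toda molecule.
Matrix refactorizations also govern domino shuffling with arbitrary weights and the associated particle systems~\cite{Ass,CD}.

The plan of building each vector from one fermion per row, with a linear relation between consecutive rows, is Iwao's.
The passage between $\lambda/\mu$ and $\lambda\slsl\mu$ is Buch's.
The independence argument in the converse is modeled on controllability and observability in the theory of linear systems.

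\subsection{Organization of the paper}

Section \ref{sec:fermions} recalls what we need about free fermions.
In Section \ref{sec:weights} we define integrable weights and state the main theorem.
Section \ref{sec:presentation} constructs the presentation, and Section \ref{sec:converse} proves the converse.
Section \ref{sec:examples} describes solutions of \eqref{eq:system}.

\section{Free fermions}\label{sec:fermions}

We follow the conventions of \cite{Iwao,MJD}.
The free fermions $\psi_p,\psi_p^\ast$ ($p\in\ZZ$) satisfy
\[
[\psi_p,\psi_q]_+=[\psi^\ast_p,\psi^\ast_q]_+=0,\qquad [\psi_p,\psi^\ast_q]_+=\delta_{p,q}.
\]
The shifted vacuum satisfies $\psi_p^\ast\ket{-r}=0$ for $p\geq -r$ and $\langle -r\vert -r\rangle=1$.

For positive integers $r$ and $N$, let $V$ be the $K$-span of $\psi_{-r},\dots,\psi_{N-1}$.
We identify $V^\ast$ with the span of $\psi^\ast_{-r},\dots,\psi^\ast_{N-1}$ by $\phi^\ast(\phi)=[\phi^\ast,\phi]_+$.
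The vectors $\phi_1\cdots\phi_s\ket{-r}$ with $\phi_i\in V$ span a copy of the exterior algebra of $V$.
Each $H\in GL(V)$ therefore gives an operator $\widehat H$ on this space with
\[
\widehat H\phi=(H\phi)\widehat H,\qquad \widehat H\ket{-r}=\ket{-r}.
\]
Anticommuting each $\phi_k^\ast\in V^\ast$ to the right gives Wick's theorem in the form
\begin{equation}\label{eq:Wick}
\bra{-r}\phi_r^\ast\cdots\phi_1^\ast\,\widehat H\,\phi_1\cdots\phi_r\ket{-r}
=\det\big(\phi_k^\ast(H\phi_i)\big)_{1\leq i,k\leq r}.
\end{equation}

\section{Weighted Grothendieck polynomials}\label{sec:weights}

\subsection{The polynomials $Z_{\lambda/\mu}$ and $Z_{\lambda\slsl\mu}$}

A \textit{block} is a rectangle of boxes together with an interval of letters.
After a translation, we may assume that its rows are $1,\dots,r$, its columns are $1,\dots,N$, and its letters are $1,\dots,n$.
Then $Z_{\lambda/\mu}$ is defined for all partitions $\mu\subset\lambda\subset(N^r)$.
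We write $\beta^{\mu/\sigma}=\prod_{b\in\mu/\sigma}\beta_b$, and define $(-\beta)^{\mu/\sigma}$ likewise.

Let $\bullet$ be an extra letter, smaller than all others.
It is counted in $|T(b)|$, but $\omega_T(b,\bullet)=1$.
Let $Z_{\lambda\slsl\mu}$ be the total weight of the fillings of $\lambda$ by $\bullet,1,\dots,n$ in which $\bullet$ occurs exactly in the boxes of $\mu$.
Let $Z^m_{\lambda\slsl\mu}$ be the same sum with the letters $\bullet$ and $m$ only.

\begin{lemma}\label{lemma:branch}
For $\mu\subset\lambda$, we have
\begin{align}
Z_{\lambda\slsl\mu}&=\sum_\sigma\beta^{\mu/\sigma}Z_{\lambda/\sigma},\label{eq:rook}\\
Z_{\lambda\slsl\mu}&=\sum_{\mu=\nu^0\subset\dots\subset\nu^n=\lambda}\ \prod_{m=1}^nZ^m_{\nu^m\slsl\nu^{m-1}},\label{eq:chain}
\end{align}
where $\sigma$ runs over the partitions obtained from $\mu$ by removing a set of corners.
\end{lemma}
\begin{proof}
Only the corners of $\mu$ can contain a letter other than $\bullet$.
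Erasing all the $\bullet$'s gives \eqref{eq:rook}.
For \eqref{eq:chain}, let $\nu^m$ be the set of boxes whose minimum is at most $m$.
Assign a factor $\beta_b$ to each non-minimal entry of $b$.
The possible positions of the letter $m$, and their weights, then depend on the smaller letters only through $\nu^{m-1}$.
\end{proof}

By \eqref{eq:rook}, $Z_{\lambda\slsl\mu}$ specializes to Buch's $G_{\lambda\slsl\mu}$.

\subsection{Integrable weights}

Put
\[
y_{b,m}=1+\beta_bx_{b,m},\qquad \gamma_{i,j,m}=\frac{x_{i,j,m}-u_{i,j,m}}{y_{i+1,j,m}}.
\]
\textit{Throughout the paper we assume $y_{b,m}\neq0$.}
We name the boxes of a $2\times 2$ square as follows:
\[
\begin{pmatrix}P&Q\\R&S\end{pmatrix}
=\begin{pmatrix}(i,j-1)&(i,j)\\(i+1,j-1)&(i+1,j)\end{pmatrix}.
\]
The letter index of a weight is omitted when it equals $m$, and $\oplus$ is formed with the parameter $\beta_b$ of the box in question.

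\begin{defi}
The weights are \textit{integrable} if, for every square, there exist $c_m\in K^\times$ and $d_m\in K$ ($m\in\ZZ$) such that, for all $m$,
\begin{subequations}\label{eq:system}
\begin{align}
c_{m+1}\,y_Qy_R&=c_m\,y_Py_S,\label{eq:a}\\
c_m\gamma_Pv_Q&=\gamma_Qv_S,\label{eq:b}\\
c_mu_Pv_Q-d_{m-1}x_Q&=\gamma_Q(x_S-v_S),\label{eq:c}\\
c_m\gamma_P(1+\beta_Qv_Q)&=y_Q(v_S-d_m)/y_S,\label{eq:d}\\
c_mu_P(1+\beta_Qv_Q)-d_{m-1}y_Q&=y_Q(x_S-v_S)/y_S,\label{eq:e}\\
u_P\cdot\big((x_Q\oplus z_Q)-(u_Q\oplus v_Q)\big)&=0.\label{eq:f}
\end{align}
\end{subequations}
\end{defi}

Subtracting $x_Q-u_Q$ times \eqref{eq:e} from $y_Q$ times \eqref{eq:c} gives
$d_{m-1}u_Qy_Q=c_mu_P((u_Q\oplus v_Q)-x_Q)$.
By \eqref{eq:f}, integrable weights therefore satisfy
\begin{equation}\label{eq:dz}
d_{m-1}u_Q=c_mu_Pz_Q.
\end{equation}
The system is simpler when no $u$ or $v$ vanishes.

\begin{prop}\label{prop:binomial}
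Suppose that all $u_{b,m}$ and $v_{b,m}$ are nonzero.
The weights are integrable if and only if $x\oplus z=u\oplus v$ for every box and letter, and every square has a sequence $c_m\in K^\times$ satisfying \eqref{eq:a}, \eqref{eq:b} and
\begin{align}
(x_S-v_S)\,u_Qy_Q&=c_m(x_Q-v_Q)\,u_Py_S,\label{eq:c2}\\
z_{Q,m-1}v_{S,m-1}\,u_Q&=c_mz_Qu_P\,v_{Q,m-1}.\label{eq:d2}
\end{align}
In this case $d_m=z_Qv_S/v_Q$.
\end{prop}
\begin{proof}
Both conditions include \eqref{eq:a}, \eqref{eq:b} and $x\oplus z=u\oplus v$.
The last equation implies
\begin{gather*}
(1+\beta v)(x-u)=y(v-z),\qquad u(1+\beta v)-yz=x-v,\\
(x-u)(x-v)=y(uv-xz).
\end{gather*}
By the first identity and \eqref{eq:b}, equation \eqref{eq:d} is equivalent to $d_m=z_Qv_S/v_Q$.
With this value of $d$, equation \eqref{eq:dz} is \eqref{eq:d2}.
Given \eqref{eq:dz}, the other two identities turn \eqref{eq:e} into \eqref{eq:c2}, and \eqref{eq:c} into $x_Q-u_Q$ times \eqref{eq:c2}.
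\end{proof}

\subsection{The main theorem}

A block has a \textit{free-fermionic presentation} if there are $\phi(i,j)\in V$, $\phi^\ast(k,l)\in V^\ast$ and $H\in GL(V)$ such that
\[
Z_{\lambda/\mu}=\bra{-r}\phi^\ast(r,\mu_r)\cdots\phi^\ast(1,\mu_1)\,\widehat H\,\phi(1,\lambda_1)\cdots\phi(r,\lambda_r)\ket{-r}
\]
for all $\mu\subset\lambda\subset(N^r)$.
It has a \textit{Jacobi--Trudi formula} if there are scalars $h_{k,l}(i,j)$ such that, for the same $\lambda$ and $\mu$,
\begin{equation}\label{eq:JT}
Z_{\lambda/\mu}=\det\big(h_{k,\mu_k}(i,\lambda_i)\big)_{1\leq i,k\leq r}.
\end{equation}
Nothing is assumed about these scalars, and they may depend on the block.

Given an interval of letters, let $Z_i(q,p)$ be the polynomial of the one-row diagram $\{(i,j):q<j\leq p\}$.
We call the weights \textit{nondegenerate} if all $v_{b,m}\neq0$ and
\begin{equation}\label{eq:ND}
\det\big(Z_i(j-k,\,j+l-1)\big)_{1\leq k,l\leq n}\neq0
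\end{equation}
for all $i,j$ and all intervals of $n\leq3$ letters.
This condition does not involve $u$ or $z$.
For $n=1$ it says $x_{b,m}\neq0$.
For Schur polynomials the determinant is $\pm(x_1\cdots x_n)^n$.

\begin{thm}\label{thm:main}
Consider the following statements.
\begin{enumerate}
\item[(i)] The weights are integrable.
\item[(ii)] Every block has a free-fermionic presentation.
\item[(iii)] Every block has a Jacobi--Trudi formula.
\item[(iv)] Every block with two rows, ten columns and three letters has a Jacobi--Trudi formula.
\end{enumerate}
Then {\rm (i)$\Rightarrow$(ii)$\Rightarrow$(iii)$\Rightarrow$(iv)}.
If the weights are nondegenerate, all four statements are equivalent.
\end{thm}

The implication (ii)$\Rightarrow$(iii) is \eqref{eq:Wick}, and (iii)$\Rightarrow$(iv) is trivial.
Some nondegeneracy is needed for (iv)$\Rightarrow$(i); see Remark \ref{rem:flag}.

\section{Free-fermionic presentation of $Z_{\lambda/\mu}$ and $Z_{\lambda\slsl\mu}$}\label{sec:presentation}

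In this section the weights are integrable and a block is fixed.
We use \eqref{eq:system} only for the rows $1,\dots,r$, the columns $0,\dots,N$ and the letters $1,\dots,n$.

\subsection{The linear problem}

Write $c_{i,j,m}$ and $d_{i,j,m}$ for the constants of the square with $Q=(i,j)$.
For $1\leq i<r$ choose any $a_{i,0,0}\in K^\times$.
By \eqref{eq:a}, these extend uniquely to nonzero $a_{i,j,m}$ ($0\leq j\leq N$, $0\leq m\leq n$) with
\begin{equation}\label{eq:def-a}
a_{i,j,m}=a_{i,j,m-1}\frac{y_{i,j,m}}{y_{i+1,j,m}},\qquad a_{i,j-1,m-1}=c_{i,j,m}\,a_{i,j,m-1}.
\end{equation}

Let $f(i,j,m)$ be a function of $1\leq i\leq r$, $0\leq j\leq N$, $0\leq m\leq n$ with values in a vector space.
Put
\[
e(i,j,m)=f(i,j,m)-f(i,j,m-1),\qquad D(i,j,m)=f(i,j-1,m)+\beta_{i,j}f(i,j,m).
\]
We impose the following equations wherever all their terms are defined:
\begin{align}
D(i,j,m)&=a_{i,j,m}\big(f(i+1,j,m)-d_{i,j,m}f(i+1,j-1,m)\big),\tag{A}\\
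e(i,j,m)&=v_{i,j,m}\,e(i,j-1,m)+x_{i,j,m}\,D(i,j,m-1),\tag{B}\\
e(i,j,m)&=a_{i,j,m-1}\big(\gamma_{i,j,m}f(i+1,j,m)+u_{i,j,m}f(i+1,j,m-1)\big).\tag{C}
\end{align}
We also impose $e(r,0,m)=0$, and regard this as part of (C).
Each of (A), (B), (C) is a linear relation among the values at the four vertices of a face of $\ZZ^3$.
Equation (B) implies
\begin{align}
D(i,j,m)&=(1+\beta v)\,e(i,j-1,m)+y\,D(i,j,m-1),\label{eq:B1}\\
f(i,j,m)&=y\,f(i,j,m-1)+v\,f(i,j-1,m)+(x-v)\,f(i,j-1,m-1),\label{eq:B2}
\end{align}
with the weights of the box $(i,j)$ and the letter $m$.

\begin{lemma}\label{lemma:Lax}
Suppose that $f(\cdot,\cdot,m-1)$ satisfies {\rm (A)}.
Then there is a unique $f(\cdot,\cdot,m)$ for which {\rm (A), (B), (C)} hold at level $m$.
\end{lemma}
\begin{proof}
Equation (C) determines column $0$ from the bottom up, and then (B) determines each row.
We prove (A) and (C) at $Q=(i,j)$ by induction on $j\geq1$.
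Put $a=a_{i,j,m-1}$ and
\begin{equation}\label{eq:F}
F_{st}=f(i+1,\,j-1+s,\,m-1+t)\qquad(s,t\in\{0,1\}).
\end{equation}
By (C) in column $j-1$ and (A) at level $m-1$,
\begin{equation}\label{eq:input}
e(i,j-1,m)=ac_m(\gamma_PF_{01}+u_PF_{00}),\qquad D(i,j,m-1)=a(F_{10}-d_{m-1}F_{00}).
\end{equation}
By \eqref{eq:B2}, $F_{11}=y_SF_{10}+v_SF_{01}+(x_S-v_S)F_{00}$.
Substituting \eqref{eq:input} into (B), and using \eqref{eq:b} and \eqref{eq:c}, we get
\[
e(i,j,m)=a\big(\gamma_Qv_SF_{01}+\gamma_Q(x_S-v_S)F_{00}+x_QF_{10}\big)=a(\gamma_QF_{11}+u_QF_{10}).
\]
This is (C).
Substituting \eqref{eq:input} into \eqref{eq:B1}, and using \eqref{eq:d} and \eqref{eq:e}, we get
\begin{align*}
D(i,j,m)&=a\frac{y_Q}{y_S}\big((v_S-d_m)F_{01}+(x_S-v_S)F_{00}+y_SF_{10}\big)\\
&=a_{i,j,m}(F_{11}-d_mF_{01}).
\end{align*}
This is (A).
\end{proof}

\subsection{The vectors $\ket{\lambda}_m$ and the operators $H_m$}

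A solution of (A) at level $m$ is freely determined by its first row and its column $0$.
Let $\phi_m(i,j)\in V$ be the solution with $\phi_m(i,0)=\psi_{-i}$ and $\phi_m(1,j)=\psi_{j-1}$.
Set
\[
\ket{\lambda}_m=\phi_m(1,\lambda_1)\cdots\phi_m(r,\lambda_r)\ket{-r}.
\]
Define $H_m\in GL(V)$ by $H_m\psi_{-r}=\psi_{-r}$ and
\begin{align*}
H_m\psi_{-i}&=\psi_{-i}+a_{i,0,m-1}(\gamma_{i,0,m}H_m\psi_{-i-1}+u_{i,0,m}\psi_{-i-1})&&(1\leq i<r),\\
H_m\psi_{j-1}&=y_{1,j,m}\psi_{j-1}+v_{1,j,m}H_m\psi_{j-2}+(x_{1,j,m}-v_{1,j,m})\psi_{j-2}&&(1\leq j\leq N).
\end{align*}
These are (C) in column $0$ and (B) in row $1$.
So $H_m\phi_m$ has the same first row and column $0$ as the extension of $\phi_{m-1}$ given by Lemma \ref{lemma:Lax}, and the two coincide.
It follows that
\begin{equation}\label{eq:solution}
f(i,j,m)=H_1\cdots H_m\phi_m(i,j)
\end{equation}
solves (A), (B), (C).

\begin{rem}
In \cite{Iwao}, the fermions $e^{(i-1)\Theta}\psi_{j-i}e^{-(i-1)\Theta}$ and $e^{-(i-1)\theta}\psi_{j-i}e^{(i-1)\theta}$ satisfy (A) with $a=1$ and $(\beta_b,d)=(\beta,0)$ and $(0,-\beta)$, respectively.
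The product $\widehat H_1\cdots\widehat H_n$ takes the place of $e^{H(x)}$.
\end{rem}

\begin{prop}\label{prop:step}
We have $\widehat H_m\ket{\lambda}_m=\sum_{\nu\subset\lambda}Z^m_{\lambda\slsl\nu}\ket{\nu}_{m-1}$.
\end{prop}
\begin{proof}
Put $f=H_m\phi_m$, $f^-=\phi_{m-1}$, $e=f-f^-$, and $D^-(i,j)=f^-(i,j-1)+\beta_{i,j}f^-(i,j)$.
We work in the exterior algebra of $V$.

Consider the fillings $T$ of the rows $k,\dots,r$ of $\lambda$ by $\bullet$ and $m$.
To such a filling attach $\wt(T)\,f^-(k,\nu_k)\wedge\dots\wedge f^-(r,\nu_r)$, where $\nu_i$ is the number of $\bullet$'s in row $i$.
Let $\Sigma_k(\lambda)$ be the sum of these elements, with $\Sigma_{r+1}=1$.
Let $\Sigma'_k(\lambda)$ be the part of the sum in which the last box of row $k$ contains $m$.
This part is $0$ if $\lambda_k=0$.
We claim that
\begin{equation}\label{eq:claim}
\Sigma'_k(\lambda)=e(k,\lambda_k)\wedge\bigwedge_{i>k}f(i,\lambda_i),\qquad
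\Sigma_k(\lambda)=\bigwedge_{i\geq k}f(i,\lambda_i).
\end{equation}
The case $k=1$ gives the proposition.

We use descending induction on $k$ and, for fixed $k$, induction on $j=\lambda_k$.
The weight of an entry does not depend on the rows above it, so
$\Sigma_k(\lambda)=f^-(k,j)\wedge\Sigma_{k+1}(\lambda)+\Sigma'_k(\lambda)$.
Hence it is enough to prove the first formula.
By (C), for all $i<r$ and $l$,
\begin{equation}\label{eq:push}
e(i,l)\wedge f(i+1,l)=a_{i,l,m-1}\,u_{i,l,m}\,f^-(i+1,l)\wedge e(i+1,l).
\end{equation}

\textit{Case $j=0$.}
The right hand side of the first formula vanishes, by repeated use of \eqref{eq:push} and $e(r,0)=0$.

\textit{Case $j>\lambda_{k+1}$}, where $\lambda_{r+1}=0$.
The box $Q=(k,j)$ has no lower neighbor.
If its left neighbor does not contain $m$, then $Q$ holds $\{m\}$ or $\{\bullet,m\}$, and these fillings contribute $x_QD^-(k,j)\wedge\Sigma_{k+1}(\lambda)$.
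The other fillings contribute $v_Q\Sigma'_k(\lambda\setminus Q)$.
The claim follows from (B).

\textit{Case $j=\lambda_{k+1}>0$.}
Use the notation \eqref{eq:F}, \eqref{eq:input} for the square with $Q=(k,j)$.
Let $\bar\lambda$ be $(\lambda_k,\dots,\lambda_r)$ with column $j$ removed, and put $Y=\bigwedge_{i>k+1}f(i,\bar\lambda_i)$.
Split $\Sigma'_{k+1}(\lambda)$ according to whether $R$ contains $m$:
\begin{equation}\label{eq:split}
\Sigma'_{k+1}(\lambda)=(F_{00}+\beta_SF_{10})\wedge X+w\,(F_{01}-F_{00})\wedge Y.
\end{equation}
In the first term $R$ does not contain $m$.
Its first factor records the choice between $\{m\}$ and $\{\bullet,m\}$ in $S$, and $X$ collects everything else.
The second term is $w\,\Sigma'_{k+1}(\bar\lambda)$, where $w$ is the weight of column $j$ from $S$ downward when all these boxes and their left neighbors contain $m$.

Now let $Q$ contain $m$, so that $S$ holds $\{m\}$.
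If $P$ does not contain $m$, then row $k$ contributes $u_QD^-(k,j)$.
If $P$ contains $m$, the fillings contribute $z_Qw\,\Sigma'_k(\bar\lambda)$.
Therefore
\begin{align*}
\Sigma'_k(\lambda)={}&u_QD^-(k,j)\wedge\big(F_{00}\wedge X+w(F_{01}-F_{00})\wedge Y\big)\\
&+z_Qw\,e(k,j-1)\wedge F_{01}\wedge Y.
\end{align*}
Substituting \eqref{eq:input} and comparing with \eqref{eq:split}, we obtain
\[
\Sigma'_k(\lambda)=au_QF_{10}\wedge\Sigma'_{k+1}(\lambda)+aw\,(c_mu_Pz_Q-d_{m-1}u_Q)\,F_{00}\wedge F_{01}\wedge Y.
\]
The last term vanishes by \eqref{eq:dz}.
The first term is the right hand side of the first formula in \eqref{eq:claim}, by induction and \eqref{eq:push}.
\end{proof}

\subsection{The dual vectors}

For $1\leq k\leq r$ and $0\leq l\leq N$, there is a unique scalar solution $h^0_{k,l}(i,j)$ of (A) at level $0$ such that
\begin{equation}\label{eq:initial}
\begin{gathered}
h^0_{k,l}(k,j)=\begin{cases}\prod_{j<p\leq l}(-\beta_{k,p}),&j\leq l,\\0,&j>l,\end{cases}\\
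h^0_{k,l}(i,0)=0\quad(i>k),\qquad h^0_{k,l}(i,N)=0\quad(i<k).
\end{gathered}
\end{equation}
Indeed, (A) determines each row below row $k$ from left to right, and each row above it from right to left.
In row $k$ we have $D(k,j,0)=0$ for $j\leq l$.
The same recursions therefore give
\begin{equation}\label{eq:support}
h^0_{k,l}(i,j)=0\qquad\text{if}\quad(i>k,\ j\leq l)\quad\text{or}\quad(i\leq k,\ j>l).
\end{equation}
Let $\phi^\ast(k,l)\in V^\ast$ be the linear form that sends $\phi_0(i,j)$ to $h^0_{k,l}(i,j)$ for all $i,j$.
Set
\[
\bbra{\mu}=\bra{-r}\phi^\ast(r,\mu_r)\cdots\phi^\ast(1,\mu_1).
\]
Define $\bra{\mu}$ by the same product, but with $\phi^\ast(k,\mu_k)$ replaced by
\[
\phi^\ast(k,\mu_k)+\beta_{k,\mu_k}\phi^\ast(k,\mu_k-1)\qquad\text{whenever }\mu_k>\mu_{k+1}.
\]
Thus $\bra{\mu}=\sum_\sigma\beta^{\mu/\sigma}\bbra{\sigma}$, with $\sigma$ as in \eqref{eq:rook}.

\begin{lemma}\label{lemma:dual}
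We have $\langle\mu\vert\lambda\rangle_0=\delta_{\lambda,\mu}$.
\end{lemma}
\begin{proof}
By \eqref{eq:Wick}, $\langle\!\langle\mu\vert\lambda\rangle_0=\det(h^0_{k,\mu_k}(i,\lambda_i))$.
If $\lambda_s>\mu_s$ for some $s$, all entries with $i\leq s\leq k$ vanish by \eqref{eq:support}, so the determinant is $0$.
If $\lambda\subset\mu$, all entries with $i>k$ vanish, so the determinant is $(-\beta)^{\mu/\lambda}$.

Hence $\langle\mu\vert\lambda\rangle_0=0$ unless $\lambda\subset\mu$.
In that case it equals $\beta^{\mu/\lambda}\sum_\sigma(-1)^{|\sigma/\lambda|}$, where $\mu/\sigma$ runs over the sets of corners of $\mu$ outside $\lambda$.
If $\lambda\neq\mu$, there is at least one such corner and the sum vanishes.
\end{proof}

\subsection{The presentation and the determinantal formula}

\begin{thm}[Free-fermionic presentation]\label{thm:presentation}
For integrable weights and $\mu\subset\lambda\subset(N^r)$, we have
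\[
Z_{\lambda\slsl\mu}=\bra{\mu}\widehat H_1\cdots\widehat H_n\ket{\lambda}_n,\qquad
Z_{\lambda/\mu}=\bbra{\mu}\widehat H_1\cdots\widehat H_n\ket{\lambda}_n.
\]
\end{thm}
\begin{proof}
Proposition \ref{prop:step} and \eqref{eq:chain} give $\widehat H_1\cdots\widehat H_n\ket{\lambda}_n=\sum_{\nu\subset\lambda}Z_{\lambda\slsl\nu}\ket{\nu}_0$.
The first formula follows from Lemma \ref{lemma:dual}.
As functions of $\mu\subset\lambda$, both sides of the second formula then solve the unitriangular system \eqref{eq:rook}, so they are equal.
\end{proof}

This proves (i)$\Rightarrow$(ii) in Theorem \ref{thm:main}.
Applying $\phi^\ast(k,l)$ to \eqref{eq:solution} and using \eqref{eq:Wick}, we obtain the entries of the determinant.

\begin{cor}\label{cor:det}
Let $h_{k,l}(i,j,m)$ be the scalar solution of {\rm (A), (B), (C)} that satisfies \eqref{eq:initial} at level $0$.
Then
\[
Z_{\lambda/\mu}=\det\big(h_{k,\mu_k}(i,\lambda_i,n)\big)_{1\leq i,k\leq r}.
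\]
The same formula gives $Z_{\lambda\slsl\mu}$ if $h_{k,\mu_k}$ is replaced by $h_{k,\mu_k}+\beta_{k,\mu_k}h_{k,\mu_k-1}$ whenever $\mu_k>\mu_{k+1}$.
\end{cor}

\section{Determinantal weights are integrable}\label{sec:converse}

Assume that the weights are nondegenerate and satisfy (iv).
Fix a square and three consecutive letters.
Translate so that $Q=(1,1)$ and the letters are $1,2,3$.
We use the block with rows $1,2$ and columns $-4,\dots,5$.
The variables $p$ and $q$ range over $\mathcal P=\{3,4,5\}$ and $\mathcal Q=\{-5,-4,-3\}$, unless stated otherwise.

\subsection{One row}

For any $q<j\leq p$, cutting a row after column $j$ gives
\begin{equation}\label{eq:cut}
Z_i(q,p)=\sum_m e^m_{i,j}(q)\,\chi^m_{i,j}(p).
\end{equation}
Here $e^m_{i,j}(q)$ is the total weight of the fillings of the columns $q+1,\dots,j$ whose last box has maximum $m$.
The factor $\chi^m_{i,j}(p)$ is the total weight of the ways to continue such a filling to column $p$.

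Adding the box $(i,j)$ acts by a matrix $L_{i,j}$.
That is, $e_{i,j}=L_{i,j}e_{i,j-1}$ for $q<j-1$, and $\chi_{i,j-1}=L_{i,j}^{\mathsf T}\chi_{i,j}$ for $p\geq j$.
A new box with maximum $m$ either is $\{m\}$ and follows a box with maximum $m$, or is $\{m\}$ and follows a box with a smaller maximum, or contains a smaller letter.
Hence $E'=L_{i,j}E$ means that $E'_m=vE_m+xD_{m-1}$, where $D_m=\sum_{l\leq m}(E_l+\beta E'_l)$.
Equivalently,
\begin{equation}\label{eq:L}
E'_m=vE_m+xD_{m-1},\qquad D_m=(1+\beta v)E_m+yD_{m-1},\qquad D_0=0.
\end{equation}
In particular $L_{i,j}$ is triangular with diagonal entries $v_{i,j,m}$, so it is invertible.

Define functions on $\mathcal P$ and on $\mathcal Q$ by
\[
A_s(p)=Z_1(s,p),\qquad B_t(q)=Z_2(q,t)\qquad(-2\leq s,t\leq2).
\]

\begin{lemma}\label{lemma:indep}
The three functions $\chi^m_{1,j}$ are linearly independent on $\mathcal P$ for $j\leq3$.
The three functions $e^m_{2,j}$ are linearly independent on $\mathcal Q$ for $j\geq-2$.
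Any two consecutive $A_s$ are linearly independent, and so are any two consecutive $B_t$.
\end{lemma}
\begin{proof}
By \eqref{eq:ND} and \eqref{eq:cut}, the matrices $(e^m_{i,j}(j-k))_{m,k}$ and $(\chi^m_{i,j}(j+l-1))_{m,l}$ are invertible.
This gives the first two assertions for $j=3$ and $j=-2$, respectively.
The other $j$ follow because each $L_{i,j}$ is invertible.

By \eqref{eq:cut}, the coordinates of $A_s$ and $A_{s-1}$ in the basis $\chi^m_{1,s+1}$ are two columns of an invertible matrix.
The same holds for $B_t$ and $B_{t+1}$ in the basis $e^m_{2,t}$.
\end{proof}

\subsection{Two rows}

Let $Z_{s,t}(p,q)$ be the polynomial of the diagram with the columns $s+1,\dots,p$ in row $1$ and the columns $q+1,\dots,t$ in row $2$.
We regard it as an element of $K^{\mathcal P}\otimes K^{\mathcal Q}$ and put
\[
W_{s,t}=A_s\otimes B_t-Z_{s,t}.
\]
If $t\leq s$, the two rows do not interact, and $W_{s,t}=0$.

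\begin{lemma}\label{lemma:line}
The elements $W_{-1,0}$, $W_{0,1}$, $W_{-1,1}$ span a space of dimension at most one.
\end{lemma}
\begin{proof}
The Jacobi--Trudi formula has the form $Z_{s,t}=A'_s\otimes B'_t-\epsilon_{s,t}W$, where the $\epsilon_{s,t}$ are scalars and $W(p,q)$ is the upper right entry of the matrix.

Let $-1\leq s\leq2$.
Some nontrivial linear combination of the equations for $t=s-1$ and $t=s$ does not involve $W$.
It reads $A_s\otimes B=A'_s\otimes B'$, and $B\neq0$ by Lemma \ref{lemma:indep}.
Hence $A'_s=\kappa_sA_s$ for a scalar $\kappa_s$.
In the same way, $B'_t=\kappa'_tB_t$ for $-2\leq t\leq1$.

For such $s$ and $t$ with $t\leq s$, we get $(\kappa_s\kappa'_t-1)A_s\otimes B_t=\epsilon_{s,t}W$.
So $\kappa_s\kappa'_t=1$, unless $W$ is a nonzero multiple of $A_s\otimes B_t$.
Since $A_1$ and $A_2$ are independent, there is $s^\ast\in\{1,2\}$ for which this exception occurs for no $t$.
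Likewise there is $t^\ast\in\{-2,-1\}$ for which it occurs for no $s$.
Thus $\kappa_s\kappa'_{t^\ast}=\kappa_{s^\ast}\kappa'_t=\kappa_{s^\ast}\kappa'_{t^\ast}=1$.
It follows that $\kappa_s\kappa'_t=1$, and so $W_{s,t}=\epsilon_{s,t}W$, for all $-1\leq s\leq2$ and $-2\leq t\leq1$.
\end{proof}

Put $F_m=\sum_{l\leq m}e^l_{2,0}$ and $G_m=\sum_{l\leq m}e^l_{2,1}$, with $F_0=G_0=0$.
Both $F_1,F_2,F_3$ and $G_1,G_2,G_3$ are independent.
By \eqref{eq:L},
\begin{equation}\label{eq:GF}
G_m=y_SG_{m-1}+v_SF_m+(x_S-v_S)F_{m-1}.
\end{equation}
Also put $\theta_{j,m}=\prod_{l\leq m}y_{1,j,l}\prod_{l>m}y_{2,j,l}$, where $l$ runs over $\{1,2,3\}$.

\begin{lemma}\label{lemma:ribbon}
We have
\begin{align*}
W_{-1,0}&=\sum_m\chi^m_{1,0}\otimes\theta_{0,m-1}(\gamma_PF_m+u_PF_{m-1}),\\
W_{0,1}&=\sum_m\chi^m_{1,1}\otimes\theta_{1,m-1}(\gamma_QG_m+u_QG_{m-1}).
\end{align*}
Both are nonzero.
\end{lemma}
\begin{proof}
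The two formulas are translates of each other, so we prove the first.
The rows overlap only in the boxes $P$ and $R$.
The product $A_{-1}\otimes B_0$ counts all pairs of fillings of the two rows.
The upper rows with $\max T(P)=m$ contribute $x_P\prod_{l<m}y_{P,l}\cdot\chi^m_{1,0}$.
The lower rows with $\min T(R)\leq m$ contribute $F_m\prod_{l>m}y_{R,l}$.
Those with $\min T(R)=m$ therefore contribute $(F_m-y_RF_{m-1})\prod_{l>m}y_{R,l}$.

In $Z_{-1,0}$, a pair with $\min T(R)>m$ has the same weight as in the product.
A pair with $\min T(R)=m$ has $u_P$ in place of $x_P$, and a pair with $\min T(R)<m$ is absent.
So the coefficient of $\chi^m_{1,0}$ in $W_{-1,0}$ is
\[
\prod_{l<m}y_{P,l}\prod_{l>m}y_{R,l}\cdot\big(x_PF_m-u_P(F_m-y_RF_{m-1})\big),
\]
as claimed.
Since $x_P\neq0$, we have $(\gamma_P,u_P)\neq(0,0)$, so the term $m=2$ is nonzero.
\end{proof}

\subsection{Equations \eqref{eq:a}--\eqref{eq:e}}

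By Lemmas \ref{lemma:line} and \ref{lemma:ribbon}, $W_{0,1}=\kappa W_{-1,0}$ with $\kappa\neq0$.
Put $a_m=\theta_{1,m}$ and $c_m=\kappa\,\theta_{0,m-1}/\theta_{1,m-1}$.
Then \eqref{eq:a} holds for $m=1,2$.
Put
\[
E_m=a_{m-1}c_m(\gamma_PF_m+u_PF_{m-1}),\qquad E'_m=a_{m-1}(\gamma_QG_m+u_QG_{m-1}).
\]
Since $\chi_{1,0}=L_{1,1}^{\mathsf T}\chi_{1,1}$ and the $\chi^m_{1,1}$ are independent, we have $E'=L_{1,1}E$.
So \eqref{eq:L} holds with the weights of $Q$, and $D_{m-1}$ lies in the span of $F_1,\dots,F_{m-1}$.
By \eqref{eq:GF},
\begin{equation}\label{eq:Eprime}
E'_m=a_{m-1}\big(x_QG_{m-1}+\gamma_Qv_SF_m+\gamma_Q(x_S-v_S)F_{m-1}\big).
\end{equation}

Comparing the coefficients of $F_m$ in the first equation of \eqref{eq:L} gives \eqref{eq:b} for $m=1,2,3$.
Define $d_0,d_1,d_2$ by \eqref{eq:c}, which is possible because $x_Q\neq0$.
What remains of the first equation is
\[
D_{m-1}=a_{m-1}(G_{m-1}-d_{m-1}F_{m-1})\qquad(m=1,2,3).
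\]
Substitute this into the second equation of \eqref{eq:L}, and use \eqref{eq:GF} and $a_m=a_{m-1}y_Q/y_S$.
For $m=1,2$ we obtain
\begin{multline*}
\frac{y_Q}{y_S}\big((v_S-d_m)F_m+(x_S-v_S)F_{m-1}\big)\\
=c_m(1+\beta_Qv_Q)(\gamma_PF_m+u_PF_{m-1})-d_{m-1}y_QF_{m-1}.
\end{multline*}
This gives \eqref{eq:d} for $m=1,2$, and \eqref{eq:e} for $m=2$.

We must check that the constants found from different triples of letters agree.
Two consecutive triples share two letters $k$ and $k+1$.
Both sets of constants satisfy \eqref{eq:a} and \eqref{eq:d} for $m=k$, and \eqref{eq:b} and \eqref{eq:c} for $m=k,k+1$.
If $\gamma_{P,k}\neq0$, then \eqref{eq:b} determines $c_k$.
Otherwise \eqref{eq:d} gives $d_k=v_{S,k}$.
Then \eqref{eq:b} or \eqref{eq:c} determines $c_{k+1}$, because $v_{Q,k+1}\neq0$ and $(\gamma_{P,k+1},u_{P,k+1})\neq(0,0)$.
In either case \eqref{eq:a} determines the other $c$, and \eqref{eq:c} determines the $d$'s.
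Hence \eqref{eq:a}--\eqref{eq:e} hold for every square and every $m\in\ZZ$.

\subsection{Equation \eqref{eq:f}}

Define $z^\ast_{b,m}$ by $x\oplus z^\ast=u\oplus v$, which is possible because $y\neq0$.
Equations \eqref{eq:a}--\eqref{eq:e} do not involve $z$.
So the weights with $z^\ast$ in place of $z$ are integrable, and they satisfy (iv) by Corollary \ref{cor:det}.
They have the same $A_s$, $B_t$ and $W_{0,1}$ as the original weights.
Applying Lemma \ref{lemma:line} to both, we find
\[
Z_{-1,1}-Z^\ast_{-1,1}=\kappa'W_{0,1}=\kappa'\sum_m\chi^m_{1,1}\otimes E'_m
\]
for some $\kappa'\in K$.

In these diagrams a weight $z$ can occur only at $Q$.
It occurs exactly when $Q$ and $R$ both hold $\{m\}$ and $\max T(P)=m=\min T(S)$.
Therefore, for each $m$,
\begin{equation}\label{eq:last}
u_P(z_Q-z_Q^\ast)\,v_S\prod_{l<m}y_{P,l}\prod_{l>m}y_{S,l}\cdot(F_m-y_RF_{m-1})=\kappa'E'_m.
\end{equation}

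Condition \eqref{eq:ND} for the two letters $1,2$ shows, as in Lemma \ref{lemma:indep}, that $F_2$ and $G_2$ are independent.
Since $G_2$ lies in the span of $F_1$ and $F_2$, its coefficient of $F_1$ is nonzero.
By \eqref{eq:Eprime}, the coefficient of $F_1$ in $E'_3$ is then nonzero.
But $F_1$ does not occur on the left of \eqref{eq:last} for $m=3$.
Hence $\kappa'=0$, and $u_P(z_Q-z_Q^\ast)=0$ for every $m$.
This is \eqref{eq:f}, and the proof of Theorem \ref{thm:main} is complete.\qed

\begin{rem}\label{rem:flag}
Nondegeneracy cannot simply be omitted.
Take $\beta=u=z=0$.
Let $x_{i,j,m}=v_{i,j,m}$ be $0$ if $i\leq0<m$, and an indeterminate $x_m$ otherwise.
Then the $Z_{\lambda/\mu}$ are flagged skew Schur polynomials, which have a Jacobi--Trudi formula~\cite{Wachs}.
For a square in the rows $0,1$ and $m>0$, equation \eqref{eq:d} gives $d_m=x_m$, while \eqref{eq:e} for $m+1$ gives $d_m=0$.
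So these weights are not integrable.
We do not classify the degenerate weights that have a Jacobi--Trudi formula.
\end{rem}

\section{Examples of integrable weights}\label{sec:examples}

In this section $K=\CC$.

\subsection{A family with six sequences of parameters}

Take row parameters $w_i,t_i$, column parameters $\alpha_j,\delta_j$, and letter parameters $\xi_m,\eta_m$, all of absolute value less than $1$.
Put
\[
X_{i,j}(\xi,\eta)=\frac{\xi-\eta}{(1-\alpha_j\xi)(1+w_i\eta)}.
\]
For $b=(i,j)$, let $\beta_b=w_i+\alpha_j$ and
\begin{equation}\label{eq:six}
\begin{pmatrix}x_{b,m}&v_{b,m}\\u_{b,m}&z_{b,m}\end{pmatrix}
=\begin{pmatrix}X_{i,j}(\xi_m,\eta_m)&X_{i,j}(\xi_m,\delta_j)\\X_{i,j}(t_i,\eta_m)&X_{i,j}(t_i,\delta_j)\end{pmatrix}.
\end{equation}
We also put
\[
\Psi_{i,j,m}(\zeta)=\prod_{l=1}^{i-1}\frac{1+w_l\zeta}{\zeta-t_l}\ \prod_{l=1}^jX_{i,l}(\zeta,\delta_l)\ \prod_{l=1}^m\frac{(\zeta-\eta_l)(1+w_i\xi_l)}{(\zeta-\xi_l)(1+w_i\eta_l)}.
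\]

\begin{thm}\label{thm:six}
The weights \eqref{eq:six} are integrable, and \eqref{eq:JT} holds with
\begin{equation}\label{eq:integral}
h_{k,l}(i,j)=\frac1{2\pi\sqrt{-1}}\oint_{|\zeta|=1}\frac{\Psi_{i,j,n}(\zeta)}{\Psi_{k,l,0}(\zeta)}\,\frac{(1+w_k\delta_{l+1})\,d\zeta}{(\zeta-\delta_{l+1})(1+w_k\zeta)}.
\end{equation}
In particular, $Z_{\lambda/\mu}$ is symmetric in $\xi_1,\dots,\xi_n$ and, separately, in $\eta_1,\dots,\eta_n$.
\end{thm}
\begin{proof}
By continuity, we may assume that the parameters are generic; the constants $c_m$ and $d_m$ found below are continuous in them.
Dropping indices, we have
\begin{gather*}
1+\beta X(\xi,\eta)=\frac{(1+w\xi)(1-\alpha\eta)}{(1-\alpha\xi)(1+w\eta)},\\
X(\xi,\eta)-X(\xi',\eta)=\frac{(\xi-\xi')(1-\alpha\eta)}{(1-\alpha\xi)(1-\alpha\xi')(1+w\eta)},\\
X(\xi,\eta)-X(\xi,\eta')=\frac{(\eta'-\eta)(1+w\xi)}{(1-\alpha\xi)(1+w\eta)(1+w\eta')}.
\end{gather*}
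The first identity gives $x\oplus z=u\oplus v$ and $y_Py_S=y_Qy_R$.
With the other two, we find
\[
\frac{\gamma_Q}{\gamma_P}=\frac{u_Q}{u_P}=\frac{1-\alpha_{j-1}t_i}{1-\alpha_jt_i},\qquad
\frac{v_S}{v_Q}=\frac{(x_S-v_S)/y_S}{(x_Q-v_Q)/y_Q}=\frac{1+w_i\delta_j}{1+w_{i+1}\delta_j}.
\]
These two ratios and $z_Q$ do not depend on $m$.
So Proposition \ref{prop:binomial} applies, with $c_m$ equal to the product of the two ratios and $d_m=X_{i+1,j}(t_i,\delta_j)$.

The same identities show that $f(i,j,m)=\Psi_{i,j,m}(\zeta)$ satisfies (A) and (B), where
\[
a_{i,j,m}=(1-\alpha_jt_i)\prod_{l=1}^j\frac{1+w_{i+1}\delta_l}{1+w_i\delta_l}\prod_{l=1}^m\frac{y_{i,j,l}}{y_{i+1,j,l}}
\]
satisfies \eqref{eq:def-a}.
Since $1+\beta v\neq0$, equations \eqref{eq:B1}, (A), \eqref{eq:B2}, \eqref{eq:d} and \eqref{eq:e} force the first formula of \eqref{eq:input}.
This is (C) for $i<r$.
Hence the integral \eqref{eq:integral}, with $m$ in place of $n$, satisfies the same equations.

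It remains to check \eqref{eq:initial} and $e(r,0,m)=0$.
We may take $N>l$.
If $m=0$, $i\leq k$ and $j>l$, the integrand has no pole inside the circle, so the integral vanishes.
If $i>k$ and $j=0$, the integrand has no pole outside the circle and is $O(\zeta^{-2})$, so the integral vanishes for every $m$.
If $i=k$ and $j\leq l$, the integrand is $O(\zeta^{-2})$, and its only pole outside the circle is $\zeta=-1/w_k$.
At this point $X_{k,p}(\zeta,\delta_p)=-1/\beta_{k,p}$, and the last product in $\Psi_{k,j,m}$ equals $1$.
So the integral is $\prod_{j<p\leq l}(-\beta_{k,p})$ for every $m$.
The last two cases include $e(r,0,m)=0$.
Corollary \ref{cor:det} now gives the formula.
\end{proof}

\begin{example}
Let $\eta=0$.
Up to signs and shifts of indices of the parameters, we recover the following families.
\begin{itemize}
\item If $t=\delta=0$, then $u=z=0$ and $x=v=\xi_m/(1-\alpha_j\xi_m)$.
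This gives the refined canonical Grothendieck polynomials~\cite{HJKSS1,HJKSS2,IMS}.
\item If $w=\alpha=0$, then $\beta_b=0$ and $(x,v,u,z)=(\xi_m,\ \xi_m-\delta_j,\ t_i,\ t_i-\delta_j)$.
This gives their duals.
\item If $\alpha=\delta=0$, then $\beta_b=w_i$, $x=v=\xi_m$ and $u=z=t_i$.
This gives the hybrid Grothendieck polynomials~\cite{GKL}.
\end{itemize}
In the last case, let $w_i=w$ and $t_i=t$ be constant.
Then \eqref{eq:integral} is the coefficient of $s^{j-l-i+k}$ in the Laurent expansion on $|s|=1$ of
\[
\frac{(1+ws^{-1})^{i-k-1}}{(1-ts)^{i-k}}\prod_{m=1}^n\frac{1+w\xi_m}{1-\xi_ms}.
\]
For $(w,t)=(\beta,0)$ and $(w,t)=(0,-\beta)$, these are exactly the entries of the determinants for $G_{\lambda/\mu}$ and $g_{\lambda/\mu}$ in \cite[Propositions 4.4 and 5.2]{Iwao}.
\end{example}

\subsection{Set-valued tableaux}

Let $u=z=0$ and $v=x\neq0$.
Then \eqref{eq:system} forces $d_m=0$ and $c_m=x_Sy_R/(x_Py_S)$, and only \eqref{eq:a} remains:
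\[
\frac{x_{P,m}\,x_{S,m+1}}{x_{P,m+1}\,x_{S,m}}=\frac{y_{P,m}\,y_{S,m+1}}{y_{Q,m}\,y_{R,m+1}}.
\]
If no $\beta_b$ vanishes, this is the $Y$-system of type $A$ \cite{KNS} for $Y=\beta_bx_{b,m}$.
For constant $\beta$, the factorial weights $x_m\oplus b_{m+j-i}$ of \cite{McN} form one solution.
For $\beta=0$, the weights $x_{j-i,m}$ of the tableau version of Macdonald's ninth variation \cite{FK} form another.

\subsection{The general solution}

\begin{prop}\label{prop:general}
In a finite block, choose generically all the $\beta_b$, all the weights in the bottom row and in the left column, and the two numbers $c_1,d_0$ of each square.
These data extend uniquely to a solution of \eqref{eq:system} in the block.
\end{prop}
\begin{proof}
We determine the weights of $Q$ from those of $P$, $R$ and $S$, one letter at a time.
Suppose that $c_m$ and $d_{m-1}$ are known.
After $\gamma_Q$ is eliminated by \eqref{eq:b}, equations \eqref{eq:c} and \eqref{eq:e} form a linear system for $x_Q$ and $v_Q$.
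Once it is solved, \eqref{eq:b} gives $u_Q$, \eqref{eq:f} gives $z_Q$, \eqref{eq:d} gives $d_m$, and \eqref{eq:a} gives $c_{m+1}$.

We need the determinant of the linear system, as well as $v_S$, $u_P$ and $y_Q$, to be nonzero.
At a solution, the determinant is $\beta_Qd_{m-1}u_P(x_Q-v_Q)$ times a nonzero factor.
None of these quantities vanishes for generic parameters in \eqref{eq:six}.
By induction, they are therefore nonzero rational functions of the data.
\end{proof}

Theorem \ref{thm:presentation} applies to each of these solutions, in the block with its left column removed.

\end{document}
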